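\documentclass[a4paper]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{U_{q}(\mathfrak{sl}^{+}_{4})}
\newcommand{\qhat}{\hat{q}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Aut}{\mathrm{Aut}_{\K}}

\begin{document}
\title{A short computation of the automorphism group\\ and the derivations of $\U$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Launois and Lopes that the automorphism group of $\U$ is $(\K^*)^3\rtimes\Z/2\Z$ when $q$ is not a root of unity. It rests on the fact that conjugation in the division ring of fractions preserves degrees. The same formulas then yield their second theorem, that the first Hochschild cohomology group of $\U$ is free of rank $3$ over the center. The base field is arbitrary.
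\end{abstract}

\noindent {\it Keywords:} quantized enveloping algebra; automorphisms; degree function; derivations.

\smallskip
\noindent {\it Mathematics Subject Classification:} 17B37, 16W20, 16W25, 16E40.

\section*{Introduction}

Let $\K$ be a field and $\mathfrak{g}^+$ the nilradical of a Borel subalgebra of a simple Lie algebra $\mathfrak g$. The enveloping algebra of $\mathfrak{g}^+$ has many automorphisms, and wild ones occur already for $\mathfrak{g}=\mathfrak{sl}_3$~\cite{A86}. Its quantization, at a parameter $q$ which is not a root of unity, has very few. Andruskiewitsch and Dumas~\cite{AnD} conjectured that, in rank at least $2$, an automorphism of $U_q(\mathfrak{g}^+)$ can only rescale the Chevalley generators and permute them by a symmetry of the Dynkin diagram. This was proved for $\mathfrak{sl}_3$ in~\cite{AD96, C95} and for $\mathfrak{so}_5$ in~\cite{L07}.

The case of $\mathfrak{sl}_4$ is due to Launois and Lopes~\cite{LL}. Starting from Caldero's classification of the normal elements, they show that three such elements are preserved, up to scalars and the diagram symmetry, and they finish with a case analysis of degrees. For one of the three elements this requires a study of all derivations, by means of Cauchon's deleting derivations algorithm. That study also gives the first Hochschild cohomology group.

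Both results have since been extended to all simple $\mathfrak{g}$ of rank at least $2$. Yakimov~\cite{Y} proved the conjecture by combining a rigidity theorem for completed quantum tori with a separation of variables theorem and the description of the torus-invariant primes of height one. Goodearl and Yakimov~\cite{GY} carried this method over to a large class of iterated Ore extensions. The derivations were computed, in characteristic $0$, by Launois, Lopes and Oppong~\cite{LLO}.

In this paper we return to $\mathfrak{sl}_4$ and determine the automorphism group directly. We use no derivations, no completions, and no classification of normal elements or prime ideals, and we never have to show that a normal element is preserved. The only structural fact quoted in this proof is that $\U$ is a Noetherian domain.

The argument runs as follows. Suppose that the generator $e_i$ occurs in the linear part of $u\in\U$. Then some linear combination of conjugates $gug^{-1}$, formed in the division ring of fractions, is a nonzero element of $e_i\U$ (Proposition~\ref{P:conj}). Given an automorphism $\sigma$, this applies to $u=\sigma^{-1}(e_j)$ for some $j$. Thus $\sigma(e_i)$ divides a nonzero linear combination of conjugates of $e_j$. These conjugates all have degree $1$, so $\sigma(e_i)$ has degree at most $1$, and the Serre relations do the rest. This occupies Sections~\ref{S:basic} and~\ref{S:aut}. Section~\ref{S:der}, which is not needed for the automorphism group, treats the derivations.

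Several ingredients are borrowed. The normal elements come from Alev and Dumas~\cite{AD94} and Caldero~\cite{C95}, and are normalized as in~\cite{LL}. The two families of $q$-commuting elements that we use are quantum clusters~\cite{BZ, GLS}, and such families also underlie~\cite{Y, GY, LLO}. We check by hand what we need about them. Separating monomials by conjugation is the usual way of proving that a quantum torus is simple~\cite{MP}, and valuations on quantum division rings were studied, in connection with automorphisms, by Artamonov~\cite{Ar}. What appears to be new is the way these are combined to bound the degree of $\sigma(e_i)$.

\section{Basic facts about $\U$}\label{S:basic}

Throughout, $\K$ is any field, $q\in\K^*$ is not a root of unity, and $\qhat=q-q^{-1}$. We write $a*b=ab-q^{-1}ba$. Two elements \emph{$q$-commute} if $ab=q^nba$ for some $n\in\Z$.

\subsection{$q$-Serre relations and weights}\label{SS:serre}

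The $\K$-algebra $U=\U$ has generators $e_1,e_2,e_3$ and relations
\begin{equation}\label{E:serre}
e_1e_3=e_3e_1,\qquad e_i^2e_j-(q+q^{-1})e_ie_je_i+e_je_i^2=0\quad(|i-j|=1).
\end{equation}
For $|i-j|=1$, the cubic relations can be read as
\begin{equation}\label{E:qcomm}
e_i(e_i*e_j)=q\,(e_i*e_j)e_i,\qquad e_j(e_i*e_j)=q^{-1}(e_i*e_j)e_j.
\end{equation}
As an iterated Ore extension of $\K$, the algebra $U$ is a Noetherian domain (\cite{R}, \cite[I.6.10]{BG}; see also \cite[\S2.2]{Y}). Let $F$ be its division ring of fractions.

We grade $U$ by $\Z^3$, giving $e_i$ the $i$-th basis vector $\alpha_i$ as its \emph{weight}. The cubic relations play no role in weights whose coordinates are at most $1$. Hence $e_1e_2,e_2e_1,e_2e_3,e_3e_2$ are linearly independent, and so are
\begin{equation}\label{E:111}
e_1e_2e_3,\quad e_3e_2e_1,\quad e_1e_3e_2,\quad e_2e_1e_3.
\end{equation}

\subsection{Three normal elements}

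Set $x=e_1*e_2$, $y=e_2*e_1$, $v=e_2*e_3$ and
\[
\Delta_1=e_1*v=x*e_3,\qquad \Delta_2=xv-q\Delta_1e_2,\qquad \Delta_3=e_3*y.
\]
The two expressions for $\Delta_1$ agree because $e_1e_3=e_3e_1$. By Section~\ref{SS:serre}, the elements $x,y,v,\Delta_1,\Delta_3$ are nonzero. The diagram automorphism $\eta\colon e_i\mapsto e_{4-i}$ exchanges $\Delta_1$ and $\Delta_3$.

\begin{lemma}\label{L:normal}
For $j=1,2,3$ we have $e_j\Delta_1=q^{2-j}\Delta_1e_j$ and $e_j\Delta_3=q^{j-2}\Delta_3e_j$. The elements $z_1=\Delta_1\Delta_3$ and $z_2=\Delta_2$ are central.
\end{lemma}

\begin{proof}
The relations of $\Delta_1$ with $e_1$ and $e_3$ follow from~\eqref{E:qcomm}, on writing $\Delta_1$ as $x*e_3$ and as $e_1*v$ respectively. The same two expressions give
\begin{align*}
e_2\Delta_1&=q^{-1}(x\,e_2e_3-e_2e_3\,x)=q^{-1}(xv-vx)+q^{-2}\Delta_1e_2,\\
\Delta_1e_2&=q^{-1}(e_1e_2\,v-v\,e_1e_2)=q^{-1}(xv-vx)+q^{-2}e_2\Delta_1.
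\end{align*}
Subtracting, and using $1+q^{-2}\neq0$, we get $e_2\Delta_1=\Delta_1e_2$. Applying $\eta$ gives the relations for $\Delta_3$, and so $z_1$ is central. Finally, $\Delta_2$ commutes with $e_2$ by~\eqref{E:qcomm}, and since $x\Delta_1=q\Delta_1x$,
\begin{align*}
e_1\Delta_2&=qx(\Delta_1+q^{-1}ve_1)-q^2\Delta_1(x+q^{-1}e_2e_1)=\Delta_2e_1,\\
\Delta_2e_3&=q(\Delta_1+q^{-1}e_3x)v-q\Delta_1(v+q^{-1}e_3e_2)=e_3\Delta_2.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{L:ident}
We have $\qhat\,e_1e_2=qx+y$ and $\qhat\,xy\,e_3=qy\Delta_1+\qhat\,e_1\Delta_2+x\Delta_3$.
\end{lemma}

\begin{proof}
The first identity is immediate. Substituting $e_3e_2=q(e_2e_3-v)$ in $e_3y$, and then using $ve_1=q(e_1v-\Delta_1)$, we find
\[
\Delta_3=\qhat\,ye_3+e_1v-qve_1=\qhat\,ye_3-q\qhat\,e_1v+q^2\Delta_1.
\]
Multiply on the left by $x$, and note that
\[
q\qhat\,xe_1v=\qhat\,e_1xv=\qhat\,e_1(\Delta_2+qe_2\Delta_1)=\qhat\,e_1\Delta_2+q(qx+y)\Delta_1.\qedhere
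\]
\end{proof}

\subsection{Two families of monomials}

Fix $i\in\{1,2\}$. By~\eqref{E:qcomm}, $x$ commutes with $e_1e_2$ and $e_2e_1$, hence with $y$. Together with~\eqref{E:qcomm} and Lemma~\ref{L:normal}, this shows that any two of $e_i,x,y,\Delta_1,\Delta_2,\Delta_3$ $q$-commute. An \emph{$i$-monomial} is an element of $F$ of the form
\begin{equation}\label{E:mon}
m=e_i^{a}\,x^{b}\,y^{c}\,\Delta_1^{r}\,\Delta_2^{s}\,\Delta_3^{t},\qquad a,b,c\in\Z,\quad r,s,t\in\N=\{0,1,2,\dots\}.
\end{equation}
Its weight is the corresponding integer combination of the weights of the six factors. The relations above give $gmg^{-1}=q^nm$, with $n$ as follows:
\begin{equation}\label{E:table}
\begin{array}{c|cccc}
 & g=x & g=y & g=\Delta_1 & g=e_i\\ \hline
i=1 & \ r-t-a\ & \ r-t+a\ & \ -a-b-c\ & \ b-c+r-t\ \\
i=2 & r-t+a & r-t-a & -b-c & c-b
\end{array}
\end{equation}

\begin{lemma}\label{L:mon}
\begin{enumerate}
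\item[\textup{(a)}] Each weight vector of $U$ is a linear combination of $i$-monomials of the same weight.
\item[\textup{(b)}] If the $i$-monomial~\eqref{E:mon} commutes with $x$, $y$, $\Delta_1$ and $e_i$, then $a=b=c=0$ and $r=t$, so that $m=z_1^rz_2^s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A product of $i$-monomials is a scalar multiple of an $i$-monomial, so it suffices to treat the generators. Solve the first identity of Lemma~\ref{L:ident} for $e_{3-i}$, and then the second for $e_3$.

(b) All four entries in row $i$ of~\eqref{E:table} vanish. The first two give $a=0$ and $r=t$. The last two then give $b=c=0$.
\end{proof}

\section{The automorphism group of $\U$}\label{S:aut}

The torus $\mathcal{H}=(\K^*)^3$ acts faithfully on $U$ by $e_i\mapsto\lambda_ie_i$, and conjugation by $\eta$ swaps $\lambda_1$ and $\lambda_3$. So $\mathcal{H}\rtimes\langle\eta\rangle$ is a subgroup of $\Aut U$. We show that it is the whole group.

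\subsection{Conjugates and degrees}

A \emph{conjugate} of $u\in F$ is an element $\gamma_g(u)=gug^{-1}$ with $g\in F^*$.

\begin{proposition}\label{P:conj}
Let $i\in\{1,2,3\}$, and let $u\in U$ have a nonzero component of weight $\alpha_i$. Then some $\K$-linear combination of conjugates of $u$ equals $e_iz$ with $0\neq z\in U$.
\end{proposition}

\begin{proof}
Using $\eta$, we may assume $i\in\{1,2\}$. The component of $u$ of weight $\alpha_i$ is a multiple of the $i$-monomial $e_i$. Expand the other components as in Lemma~\ref{L:mon}(a). Suppose that $m$ appears in this expansion and $m\notin e_iU$. By Lemma~\ref{L:mon}(b), applied to $e_i^{-1}m$, there is $g\in\{x,y,\Delta_1,e_i\}$ such that the eigenvalue $\lambda$ of $\gamma_g$ on $m$ differs from its eigenvalue $\lambda'$ on $e_i$. The operator
\[
P_m=(\lambda'-\lambda)^{-1}(\gamma_g-\lambda\,\mathrm{id})
\]
kills $m$, fixes $e_i$, and multiplies every $i$-monomial by a scalar. Let $P$ be the product of these finitely many operators. Then $P(u)$ is a linear combination of conjugates of $u$, and all the monomials that survive in it lie in $e_iU$. It is nonzero, since its component of weight $\alpha_i$ is that of $u$.
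\end{proof}

Now give each $e_i$ degree $1$. For $0\ne u\in U$, let $\deg u\in\N$ be the largest degree of a nonzero homogeneous component of $u$, and put $\deg0=-\infty$. Since $U$ is a domain,
\begin{equation}\label{E:deg}
\deg(fg)=\deg f+\deg g,\qquad \deg(f+g)\leq\max\{\deg f,\deg g\}.
\end{equation}
As for any Ore domain, passing to common denominators shows that $\deg(fg^{-1})=\deg f-\deg g$ is a well-defined extension to $F$ which still satisfies~\eqref{E:deg}. In particular, conjugate elements have the same degree.

\begin{corollary}\label{C:linear}
Every $\sigma\in\Aut U$ preserves $\K e_1\oplus\K e_2\oplus\K e_3$.
\end{corollary}

\begin{proof}
Fix $i$. The elements of $U$ with zero component of weight $\alpha_i$ form a proper subalgebra. The elements $\sigma^{-1}(e_j)$ generate $U$, so Proposition~\ref{P:conj} applies to one of them and provides $0\neq z\in U$. Extend $\sigma$ to $F$. Then $\sigma(e_i)\sigma(z)$ is a linear combination of conjugates of $e_j$, and therefore
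\[
\deg\sigma(e_i)\leq\deg\sigma(e_i)+\deg\sigma(z)\leq\deg e_j=1.
\]

We exclude a constant term as in~\cite{LLe}. By~\eqref{E:qcomm}, $\sigma(e_i)f=qf\sigma(e_i)$ for some $0\neq f\in U$. If $\sigma(e_i)$ had a nonzero constant term, the components of lowest degree in this relation would give $q=1$.
\end{proof}

\subsection{Determination of $\Aut\U$}

\begin{theorem}\label{T:aut}
$\Aut\U=\mathcal{H}\rtimes\langle\eta\rangle\cong(\K^*)^3\rtimes\Z/2\Z$.
\end{theorem}

\begin{proof}
Let $\sigma\in\Aut U$. By Corollary~\ref{C:linear}, $\sigma(e_i)=f_i=\sum_ka_{ik}e_k$ for an invertible matrix $(a_{ik})$. The elements $f_1$ and $f_3$ commute, and for $i=1,3$ we have
\begin{equation}\label{E:f}
f_i^2f_2-(q+q^{-1})f_if_2f_i+f_2f_i^2=0.
\end{equation}
In weight $3\alpha_k$ this gives $(2-q-q^{-1})a_{ik}^2a_{2k}=0$, so $a_{ik}a_{2k}=0$. Thus, if $a_{2k}\neq0$, then $f_1$ and $f_3$ span the same plane as the two generators other than $e_k$. These two generators must then commute, which forces $k=2$. Hence $f_2\in\K^*e_2$ and $f_1,f_3\in\K e_1\oplus\K e_3$.

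In weight $\alpha_1+\alpha_2+\alpha_3$, relation~\eqref{E:f} now gives
\[
a_{i1}a_{i3}\bigl(2e_1e_3e_2-(q+q^{-1})(e_1e_2e_3+e_3e_2e_1)+2e_2e_1e_3\bigr)=0.
\]
The words~\eqref{E:111} are independent and $q+q^{-1}\neq0$, so $a_{i1}a_{i3}=0$. Therefore $f_1$ and $f_3$ are nonzero multiples of $e_1$ and $e_3$ in some order, that is, $\sigma\in\mathcal{H}\cup\eta\mathcal{H}$.
\end{proof}

\section{Derivations of $\U$}\label{S:der}

Since the relations~\eqref{E:serre} are homogeneous, $U$ has derivations $D_1,D_2,D_3$ with $D_i(e_j)=\delta_{ij}e_j$. We show that their classes form a basis, over the center $Z(U)$, of the module $\mathrm{HH}^1(U)$ of derivations modulo inner derivations. As in~\cite{LL, LLO}, we first decompose a derivation in a quantum torus and then bring the two summands back to $U$.

In this section we also use the PBW theorem~\cite{R, BG}: the products $X_1^{n_1}\cdots X_6^{n_6}$ with $n_k\in\N$ form a basis of $U$, where
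\[
(X_1,\dots,X_6)=(e_1,x,\Delta_1,e_2,v,e_3).
\]
In particular, $\Delta_2=X_2X_5-qX_3X_4\neq0$.

\subsection{A quantum torus and its center}\label{SS:torus}

From now on a \emph{monomial} is an element~\eqref{E:mon} with $i=1$ and arbitrary exponent $(a,b,c,r,s,t)\in\Z^6$. A \emph{term} is a nonzero scalar multiple of a monomial. The terms form a group, and they span an algebra $T$ with $U\subseteq T\subseteq F$. Table~\eqref{E:table} and Lemma~\ref{L:mon}(b) remain valid.

The monomials are linearly independent. Indeed, it suffices to consider finitely many with the same four eigenvalues in~\eqref{E:table}. Up to scalars these have the form $mz_1^rz_2^s$, with $m$ fixed and $r,s\in\N$, and the $z_1^rz_2^s$ are nonzero elements of $U$ of distinct weights. So $T$ is a quantum torus, graded by exponents and also by weights. By Lemma~\ref{L:mon},
\[
Z(T)=\K[z_1^{\pm1},z_2^{\pm1}],\qquad Z(U)=\K[z_1,z_2].
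\]
Every nonzero weight vector of $Z(T)$ is a term, hence a unit.

Let $D$ be a derivation of $U$ which is homogeneous of some weight $\beta\in\Z^3$. It extends to $F$, and preserves $T$ because $D(g^{-1})=-g^{-1}D(g)g^{-1}$. The next lemma is a case of a result of Osborn and Passman~\cite[Cor.~2.3]{OP}.

\begin{lemma}\label{L:OP}
On $T$ we have $D=\ad_w+\theta$, where $w\in T$ has weight $\beta$ and $\theta$ multiplies each term $g$ by an element $\mu(g)\in Z(T)$ of weight $\beta$.
\end{lemma}

\begin{proof}
For the grading by exponents, $D$ is a finite sum of homogeneous derivations. Each acts on terms by $g\mapsto\kappa(g)mg$, where $\kappa(g)\in\K$ and $m$ is a fixed monomial of weight $\beta$. Let $\theta$ be the sum of those for which $m$ is central. For any other summand, write $gm=\chi(g)mg$ and choose a term $h$ with $\chi(h)\neq1$. Since $gh$ and $hg$ are proportional, the Leibniz rule gives $\kappa(g)+\chi(g)\kappa(h)=\kappa(h)+\chi(h)\kappa(g)$. So this summand is $\kappa(h)(1-\chi(h))^{-1}\ad_m$.
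\end{proof}

\subsection{Returning to $\U$}

We keep the notation of Lemma~\ref{L:OP}. The algebras $B$ in the next proof are familiar from the theory of upper bounds of cluster algebras~\cite{BZ}.

\begin{lemma}\label{L:theta}
On $U$ we have $\theta=\mu_1D_1+\mu_2D_2+\mu_3D_3$ with $\mu_1,\mu_2,\mu_3\in Z(U)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:ident}, the monomials occurring in $e_2$ and $e_3$ are
\begin{equation}\label{E:supp}
e_2:\ \ e_1^{-1}x,\ \ e_1^{-1}y;\qquad\quad e_3:\ \ x^{-1}\Delta_1,\ \ e_1x^{-1}y^{-1}\Delta_2,\ \ y^{-1}\Delta_3.
\end{equation}
Fix $g\in\{e_1,x,y\}$. Exactly two of the five corresponding terms involve $g^{-1}$. Call them $m$ and $m'$; we claim that $\mu(m)=\mu(m')$.

Grade $T$ by the exponent of $g$, and let $C$ be the part of degree $0$. Put $h=m+m'=m(1+p)$. With the two terms suitably ordered, $p$ is a multiple of
\[
x^{-1}y,\qquad e_1y^{-1}\Delta_1^{-1}\Delta_2,\qquad e_1x^{-1}\Delta_2\Delta_3^{-1}
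\]
for $g=e_1,x,y$ respectively. In each case~\eqref{E:table} and the centrality of $z_1,z_2$ show that $p$ is central in $C$. Hence $Ch=hC$.

Let $B$ be the algebra generated by $U$ and $C$. It is generated by $U$ and the inverses of five elements of $U$, so $D(B)\subseteq B$. By~\eqref{E:supp} it is also generated by $C$, $g$ and $h$, so it is graded. Its part of degree $-1$ is $hC$, because $Cg=gC$, $Ch=hC$ and $gh,hg\in C$. The degree $0$ component of $D$ preserves $B$. That component is $\ad_{w_0}+\theta$ with $w_0\in C$, so $\theta$ preserves $B$ too. Thus
\[
(\mu(m)-\mu(m'))\,m=\theta(h)-\mu(m')h\in hC=m(1+p)C.
\]
If $\mu(m)-\mu(m')$ were nonzero it would be a unit of $T$, and then so would $1+p$. This is impossible, since the units of a quantum torus are its terms. The claim follows.

The three choices of $g$ show that $\mu$ is constant on the terms of each $e_j$. So $\theta(e_j)=\mu_je_j$ with $\mu_j\in Z(T)$, and $\theta=\sum_j\mu_jD_j$ on $U$. For any monomial $g$, no term of $[w,g]$ lies in $Z(T)g$. Hence, for $g=e_1,x,\Delta_1$, the sum of the terms of $D(g)$ lying in $Z(T)g$ is respectively
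\begin{equation}\label{E:mu}
\mu_1e_1,\qquad(\mu_1+\mu_2)x,\qquad(\mu_1+\mu_2+\mu_3)\Delta_1.
\end{equation}
By Lemma~\ref{L:mon}(a), $D(g)\in U$ involves no negative power of $\Delta_2$ or $\Delta_3$. So each $\mu_j$ lies in $\K[z_1,z_2]$.
\end{proof}

The inner part is handled by leading terms. The argument is modelled on the case of quantum affine space, treated by Alev and Chamarie~\cite{AC}.

\begin{lemma}\label{L:inner}
If $w\in T$ is a weight vector and $[w,U]\subseteq U$, then $w\in U+Z(T)$.
\end{lemma}

\begin{proof}
Order exponents lexicographically, reading from right to left. For $0\ne f\in T$ let $\nu(f)$ be the largest exponent occurring in $f$, so that $\nu(ff')=\nu(f)+\nu(f')$. By~\eqref{E:supp} and the equality $v=x^{-1}(\Delta_2+q\Delta_1e_2)$, the leading monomials $\ell_1,\dots,\ell_6$ of $X_1,\dots,X_6$ are
\[
e_1,\quad x,\quad\Delta_1,\quad e_1^{-1}y,\quad x^{-1}\Delta_2,\quad y^{-1}\Delta_3.
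\]
Their exponents $\nu_1,\dots,\nu_6$ form a basis of $\Z^6$. So the PBW basis elements have distinct leading exponents, and $\nu(U\setminus\{0\})$ is the monoid $\Gamma=\sum_k\N\nu_k$.

Let $w\neq0$ have leading monomial $m$. If $m$ is not central, it fails to commute with some $\ell_k$. It then fails to commute with at least two of them, because $\ell_1\ell_3\ell_4\ell_6$ and $\ell_2\ell_5$ are multiples of $z_1$ and $z_2$. For each such $k$ we have $\nu(w)+\nu_k=\nu([w,X_k])\in\Gamma$. As this holds for two values of $k$, we get $\nu(w)\in\Gamma$.

So either $m$ is central or $\nu(w)\in\Gamma$. We can therefore cancel the leading term of $w$ by subtracting a central term or a multiple of a PBW basis element. This preserves the weight and the hypothesis on $w$, and lowers $\nu(w)$. Only finitely many monomials of a given weight are central or have exponent in $\Gamma$, so after finitely many steps we reach $0$.
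\end{proof}

\begin{theorem}\label{T:der}
Every derivation of $\U$ has the form
\[
\ad_u+\mu_1D_1+\mu_2D_2+\mu_3D_3,\qquad u\in U,\quad\mu_1,\mu_2,\mu_3\in Z(U),
\]
and it determines $\ad_u$ and the $\mu_j$. Thus $\mathrm{HH}^1(\U)$ is a free module of rank $3$ over $Z(U)=\K[z_1,z_2]$, with the classes of $D_1,D_2,D_3$ as a basis.
\end{theorem}

\begin{proof}
As $U$ is finitely generated, every derivation is a finite sum of derivations which are homogeneous for the weight grading. Let $D$ be one of these, and write $D=\ad_w+\theta$ as in Lemma~\ref{L:OP}. By Lemma~\ref{L:theta}, $\theta$ has the required form and preserves $U$. So $\ad_w$ preserves $U$, and Lemma~\ref{L:inner} gives $\ad_w=\ad_u$ with $u\in U$. For any derivation of the stated form, the three elements~\eqref{E:mu} can be read off from its values at $e_1,x,\Delta_1$. This determines the $\mu_j$, and hence $\ad_u$.
\end{proof}

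\begin{thebibliography}{99}

\bibitem{A86} J.~Alev, \emph{Un automorphisme non mod\'er\'e de $U(\mathfrak{g}_3)$}, Comm. Algebra \textbf{14} (1986), 1365--1378.

\bibitem{AC} J.~Alev and M.~Chamarie, \emph{D\'erivations et automorphismes de quelques alg\`ebres quantiques}, Comm. Algebra \textbf{20} (1992), 1787--1802.

\bibitem{AD94} J.~Alev and F.~Dumas, \emph{Sur le corps des fractions de certaines alg\`ebres quantiques}, J. Algebra \textbf{170} (1994), 229--265.

\bibitem{AD96} J.~Alev and F.~Dumas, \emph{Rigidit\'e des plongements des quotients primitifs minimaux de $U_q(sl(2))$ dans l'alg\`ebre quantique de Weyl--Hayashi}, Nagoya Math. J. \textbf{143} (1996), 119--146.

\bibitem{AnD} N.~Andruskiewitsch and F.~Dumas, \emph{On the automorphisms of $U_q^+(\mathfrak{g})$}, in: Quantum Groups, IRMA Lect. Math. Theor. Phys. 12, Eur. Math. Soc., 2008, 107--133.

\bibitem{Ar} V.~A.~Artamonov, \emph{Valuations on quantum fields}, Comm. Algebra \textbf{29} (2001), doi:10.1081/AGB-100105979.

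\bibitem{BZ} A.~Berenstein and A.~Zelevinsky, \emph{Quantum cluster algebras}, Adv. Math. \textbf{195} (2005), 405--455.

\bibitem{BG} K.~A.~Brown and K.~R.~Goodearl, \emph{Lectures on Algebraic Quantum Groups}, Birkh\"auser, 2002.

\bibitem{C95} P.~Caldero, \emph{\'Etude des $q$-commutations dans l'alg\`ebre $U_q(\mathfrak{n}^+)$}, J. Algebra \textbf{178} (1995), 444--457.

\bibitem{GLS} C.~Gei\ss, B.~Leclerc and J.~Schr\"oer, \emph{Cluster structures on quantum coordinate rings}, Selecta Math. \textbf{19} (2013), 337--397.

\bibitem{GY} K.~R.~Goodearl and M.~T.~Yakimov, \emph{Unipotent and Nakayama automorphisms of quantum nilpotent algebras}, in: Commutative Algebra and Noncommutative Algebraic Geometry II, MSRI Publ. 68, 2015; arXiv:1311.0278.

\bibitem{L07} S.~Launois, \emph{Primitive ideals and automorphism group of $U_q^+(B_2)$}, J. Algebra Appl. \textbf{6} (2007), 21--47.

\bibitem{LLe} S.~Launois and T.~H.~Lenagan, \emph{Primitive ideals and automorphisms of quantum matrices}, Algebr. Represent. Theory \textbf{10} (2007), 339--365.

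\bibitem{LL} S.~Launois and S.~A.~Lopes, \emph{On the Hochschild cohomology and the automorphism group of $\U$}, arXiv:math/0606134.

\bibitem{LLO} S.~Launois, S.~A.~Lopes and I.~Oppong, \emph{Derivations and Hochschild cohomology of quantum nilpotent algebras}, arXiv:2505.06205.

\bibitem{MP} J.~C.~McConnell and J.~J.~Pettit, \emph{Crossed products and multiplicative analogues of Weyl algebras}, J. London Math. Soc. (2) \textbf{38} (1988), 47--55.

\bibitem{OP} J.~M.~Osborn and D.~S.~Passman, \emph{Derivations of skew polynomial rings}, J. Algebra \textbf{176} (1995), 417--448.

\bibitem{R} C.~M.~Ringel, \emph{PBW-bases of quantum groups}, J. Reine Angew. Math. \textbf{470} (1996), 51--88.

\bibitem{Y} M.~Yakimov, \emph{Rigidity of quantum tori and the Andruskiewitsch--Dumas conjecture}, Selecta Math. \textbf{20} (2014), 421--464; arXiv:1204.3218.

\end{thebibliography}

\end{document}
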